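\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\D}{\Delta_n}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\err}[1]{\norm{\Gamma_T(#1)-\widehat{\Gamma}_{T,n}(#1)}_{L^2(\P)}}

\title{A short proof of the approximation rate for occupation time
functionals of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altmeyer showed that Riemann sums with step size $\D$ approximate
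$\int_0^T f(X_t)dt$ in $L^2$ at the rate $\D^{1/2+sH}$, when $X$ is a
fractional Brownian motion with Hurst index $H$ and $f$ has Sobolev
regularity $s$. A short and self-contained proof is given, for both a
random and a deterministic initial value. The first case follows from a
monotonicity property of the variogram, and the second is reduced to
the first. The constants are explicit, and the restriction $H\le1/2$
for a deterministic initial value is removed.
\end{abstract}

\section{Introduction}

Time integrals along a random path must be discretized whenever the
path is known only on a grid. Bounds for the resulting error are needed
in statistics for diffusions and in the analysis of Euler schemes with
irregular drift (\cite{AC,BDG,DGL}). For an $\R^d$-valued process
$X=(X_t)_{0\le t\le T}$ and a Borel function $f:\R^d\to\R$, the
\emph{occupation time functional} and its Riemann estimator are
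\[
\Gamma_T(f)=\int_0^T f(X_t)dt,\qquad
\widehat{\Gamma}_{T,n}(f)=\D\sum_{k=0}^{n-1}f(X_{t_k}),
\]
where $\D=T/n$ and $t_k=k\D$.

The main theorem of Altmeyer \cite{Alt} for fractional Brownian motion
bounds the $L^2(\P)$-distance between the two by a multiple of
$\D^{1/2+sH}$, for $f\in H^s(\R^d)$ and $0\le s\le\min(1,1/(2H))$. It
comes in two forms. Theorem 4 of \cite{Alt} assumes an independent
initial value with a bounded density, and Theorem 5 of \cite{Alt}
treats $X_0=0$ for $d=1$ and $H\le1/2$. They are proved there
separately. The first proof splits the time square into several regions
and integrates mixed derivatives of the bivariate characteristic
function, with an extra argument at $2sH=1$. The second, much longer
one expands the error in two frequencies and estimates eleven auxiliary
kernels. Our aim is to prove both forms, endpoints included, without
these computations.

We use two observations. First, the error is an integral of sums of
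increments over non-overlapping intervals. At a fixed frequency, the
covariances of these increments are themselves increments of a single
function, which rises and then falls. Their sum is therefore at most
the total rise of that function. Second, after any time $\tau>0$, a
fractional Brownian motion started at zero contains an independent
Gaussian shift of size $\tau^H$. The bound for a random initial value
thus applies on $[\tau,2\tau]$, and it remains to sum a geometric series.

Let us place this in the literature. Rates for diffusions and other
Markov processes were obtained in \cite{NO,KMN,Gan}. For stationary
Markov processes, \cite{AC} has a short proof based on the spectral
calculus of the generator, a tool that is not available for
$H\neq1/2$. The two-frequency expansion was adapted to stable processes
in \cite{AL}. The stochastic sewing lemma \cite{Le} yields bounds in
$L^p(\P)$, for fractional Brownian motion and H\"older functions in
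\cite{BDG}, and for Brownian motion and Sobolev functions in \cite{DGL}
(see also \cite{But}). These bounds cover higher moments, but lose an
$\varepsilon$ in the exponent.

Several of our ingredients are known. The passage to a single frequency
by Plancherel's theorem is the one in Proposition 2 of \cite{Alt}.
Controlling the error of equidistant sampling by convexity of the
correlation function goes back to Cochran \cite{Coc}, and it is standard
that a concave variogram makes disjoint increments negatively correlated
(e.g., Lemma 14 of \cite{Nor}). Splitting off an independent part of the
Mandelbrot--Van Ness integral \cite{MVN} is the usual way to obtain
local nondeterminism, as in \cite{BDG}; we do this for the backward
representation, cf.\ \cite{Pic}. Dyadic summation is a common remedy
for a singularity at time zero, cf.\ \cite{LL}. What we add is the
estimate for variograms that are first convex and then concave, and the
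reduction of the deterministic initial value to the random one. No
result from these papers is assumed in the proofs. The other topics of
\cite{Alt} (heat kernel bounds, general additive processes, local times
and lower bounds) are not revisited.

Section \ref{sec:general} contains two general upper bounds. They are
applied in Section \ref{sec:fbm} to fractional Brownian motion and its
occupation times, and all proofs are collected in the appendix. Our
notation agrees with \cite{Alt}. The supremum norm is
$\norm{\cdot}_\infty$, the Fourier transform on $L^2(\R^d)$ extends
$\F f(u)=\int f(x)e^{i\ip ux}dx$, and $H^s(\R^d)$ consists of the
$f\in L^2(\R^d)$ for which the seminorm
$\norm f_{H^s}=(\int|\F f(u)|^2|u|^{2s}du)^{1/2}$ is finite.

\section{General upper bounds in $L^2(\P)$}\label{sec:general}

Call a continuous function $\gamma:[0,\infty)\to[0,\infty)$
\emph{S-shaped} if it is differentiable on $(0,\infty)$ and there is
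$0\le m<\infty$ such that, for $t>0$, the derivative $\gamma'(t)$ is
nondecreasing in $t\le m$ and nonincreasing in $t\ge m$. The concave
case is $m=0$. Set
\[
\omega_n(\gamma)=\sup\{\gamma(t+r)-\gamma(t):t\ge0,\ 0\le r\le\D\}.
\]

\begin{prop}\label{prop:riemann}
Let $(Y_t)_{0\le t\le T}$ be a bounded complex-valued c\`adl\`ag process
with variogram $\E|Y_{t'}-Y_t|^2=\gamma(|t'-t|)$, where $\gamma$ is
S-shaped. Then
\[
\E\Big|\int_0^TY_tdt-\D\sum_{k=0}^{n-1}Y_{t_k}\Big|^2
\le T\D\,\omega_n(\gamma).
\]
\end{prop}

An independent shift allows us to apply this to one frequency at a time.

\begin{prop}\label{prop:fourier}
Let $X=\xi+Z$, where $Z$ is a c\`adl\`ag process in $\R^d$ and $\xi$ is
independent of $Z$ with bounded Lebesgue density $\mu$. Suppose that for
every $u\in\R^d$
\[
2-2\operatorname{Re}\E\big[e^{i\ip u{Z_{t'}-Z_t}}\big]=\gamma_u(|t'-t|),
\qquad 0\le t,t'\le T,
\]
with $\gamma_u$ S-shaped, and that $\omega_n(\gamma_u)\le w(u)$ for a
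measurable function $w$. Then for $f\in L^2(\R^d)$
\[
\err f^2\le(2\pi)^{-d}\norm\mu_\infty T\D\int_{\R^d}|\F f(u)|^2w(u)du.
\]
\end{prop}

\begin{rem}
(i) There is no condition on $Z_0$, which may depend on the increments
of $Z$. This freedom is what we need for Theorem \ref{thm:fixed}.

(ii) If every $\gamma_u$ is concave, then
$\omega_n(\gamma_u)=\gamma_u(\D)$, and by Plancherel's theorem the
bound becomes
$\norm\mu_\infty T\D\,\E\norm{f(\cdot+Z_{\D}-Z_0)-f}_{L^2}^2$. This
covers fractional Brownian motion with $H\le1/2$, and also every
symmetric L\'evy process, for which $\gamma_u(t)=2(1-e^{-t\psi(u)})$
with $\psi\ge0$.
\end{rem}

\section{Application to fractional Brownian motion}\label{sec:fbm}

Let $B$ be a fractional Brownian motion in $\R^d$ with Hurst index
$0<H<1$. Thus $B$ is a continuous centered Gaussian process with
$B_0=0$ and independent components, each with variogram $|t'-t|^{2H}$.
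Put $\bar s=\min(1,1/(2H))$ and
\[
\rho_n(f)^2=\int_{\R^d}|\F f(u)|^2\min(1,|u|\D^H)^{2\bar s}du.
\]
This depends on $T$ and $n$ only through $\D$. Since
$\min(1,x)^{2\bar s}\le x^{2s}$ for $x>0$ and $0\le s\le\bar s$, we have
\begin{equation}\label{eq:rho}
\rho_n(f)\le\norm f_{H^s}\D^{sH},\qquad 0\le s\le\bar s.
\end{equation}
We begin with a random initial value.

\begin{thm}\label{thm:random}
Let $X=\xi+Z$, where $Z-Z_0$ is a $d$-dimensional fractional Brownian
motion with $0<H<1$, and $\xi$ is independent of $Z$ with bounded
Lebesgue density $\mu$. For $f\in H^s(\R^d)$ and $0\le s\le\bar s$,
\begin{align*}
\err f&\le\norm\mu_\infty^{1/2}\rho_n(f)T^{1/2}\D^{1/2}\\
&\le\norm\mu_\infty^{1/2}\norm f_{H^s}T^{1/2}\D^{1/2+sH}.
\end{align*}
\end{thm}

For $Z_0=0$ this is Theorem 4 of \cite{Alt}, with constant one. The
next result needs no smoothing.

\begin{thm}\label{thm:fixed}
Let $X=B$ and $dH<1$. For bounded $f\in H^s(\R^d)$ and
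$0\le s\le\bar s$,
\begin{align*}
\err f&\le2\norm f_\infty\D+C\rho_n(f)T^{(1-dH)/2}\D^{1/2}\\
&\le2\norm f_\infty\D+C\norm f_{H^s}T^{(1-dH)/2}\D^{1/2+sH},
\end{align*}
where $C$ depends only on $d$ and $H$. If $d=1$ and $H\le1/2$, then one
can take $C=5$.
\end{thm}

For $d=1$ and $H\le1/2$ we have $\bar s=1$ and
\[
\norm f_{H^s}T^{1/2-H/2}\le
\norm f_{H^s}^{1/2}\max(\norm f_{H^s}^{1/2},\norm f_{L^2}^{1/2})
\max(1,T^{1/4})T^{1/4-H/2}.
\]
The right-hand side is the coefficient of $\D^{1/2+sH}$ in Theorem 5 of
\cite{Alt}, so that theorem follows, with an absolute constant. We also
obtain the full rate for $d=1$ and $H>1/2$, where the method of
\cite{Alt} gives a slower one.

The bounds in terms of $\rho_n(f)$ apply to indicator functions
directly, without interpolation.

\begin{cor}\label{cor:occupation}
Let $d=1$, $0<H<1$ and $-\infty\le a<b\le\infty$. With a constant $C$
depending only on $H$,
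\[
\err{\I_{[a,b]}}\le C\D^{1/2+H/2}
\begin{cases}
\norm\mu_\infty^{1/2}T^{1/2}, & X\text{ as in Theorem \ref{thm:random}},\\
T^{1/2-H/2}, & X=B.
\end{cases}
\]
\end{cor}

This contains Corollary 6 of \cite{Alt}. For $X=B$ it extends that
result to all $H$ and to unbounded intervals, uniformly in $a$ and $b$.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:riemann}}

\begin{proof}
The error equals $\int_0^{\D}S_rdr$, where
\[
S_r=\sum_{k=0}^{n-1}V_k,\qquad V_k=Y_{t_k+r}-Y_{t_k}.
\]
By Minkowski's inequality and $n\D^2=T\D$, it suffices to show
$\E|S_r|^2\le n\,\omega_n(\gamma)$ for each fixed $0<r\le\D$.

Let $D(t)=\gamma(t+r)-\gamma(t)$ for $t\ge0$. Then $\E|V_k|^2=D(0)$,
and polarization gives for $1\le l\le k$
\[
2\operatorname{Re}\E[V_k\overline{V_{k-l}}]
=\gamma(t_l+r)+\gamma(t_l-r)-2\gamma(t_l)=D(t_l)-D(t_l-r).
\]
Hence
\begin{equation}\label{eq:sum}
\E|S_r|^2=\sum_{k=0}^{n-1}
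\Big(D(0)+\sum_{l=1}^k\big(D(t_l)-D(t_l-r)\big)\Big).
\end{equation}
For $t>0$, the derivative $D'(t)=\gamma'(t+r)-\gamma'(t)$ is nonnegative
if $t\le m-r$, nonincreasing in $m-r\le t\le m$, and nonpositive if
$t\ge m$. So there is $t^*\in[0,m]$ such that $D$ is nondecreasing on
$[0,t^*]$ and nonincreasing on $[t^*,\infty)$. The intervals
$[t_l-r,t_l]\subset[0,\infty)$ do not overlap, and therefore the inner
sum in \eqref{eq:sum} is at most the total rise $D(t^*)-D(0)$. We
conclude that $\E|S_r|^2\le nD(t^*)\le n\,\omega_n(\gamma)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fourier}}

\begin{proof}
Consider the finite signed measure
$\nu=\int_0^T\delta_{Z_t}dt-\D\sum_{k=0}^{n-1}\delta_{Z_{t_k}}$. For each
path of $Z$, the convolution $h(x)=\int f(x+z)\nu(dz)$ converges
absolutely for almost every $x$ and lies in $L^2(\R^d)$, with
$\F h(u)=\F f(u)\int e^{-i\ip uz}\nu(dz)$. The error is $h(\xi)$. By
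independence and Plancherel's theorem,
\[
\E|h(\xi)|^2\le\norm\mu_\infty\E\norm h_{L^2}^2
=\frac{\norm\mu_\infty}{(2\pi)^d}\int_{\R^d}|\F f(u)|^2\,
\E\Big|\int e^{-i\ip uz}\nu(dz)\Big|^2du.
\]
The process $Y_t=e^{-i\ip u{Z_t}}$ has variogram $\gamma_u$, so the last
expectation is at most $T\D w(u)$ by Proposition \ref{prop:riemann}.
\end{proof}

\subsection{Proofs of Section \ref{sec:fbm}}

In both theorems the second inequality is just \eqref{eq:rho}.

\begin{proof}[Proof of Theorem \ref{thm:random}]
We apply Proposition \ref{prop:fourier}. Here $\gamma_u(t)=2G(\lambda t)$
with $G(t)=1-e^{-t^{2H}}$ and $\lambda^{2H}=|u|^2/2$. This function is
S-shaped, because the last factor in
\[
G''(t)=2Ht^{2H-2}e^{-t^{2H}}(2H-1-2Ht^{2H})
\]
is decreasing and eventually negative. If $H\le1/2$, then $G$ is concave
and $G(t+r)-G(t)\le G(r)\le r^{2H}$. If $H>1/2$, then
$G'(t)=2Ht^{2H-1}e^{-t^{2H}}\le2$, so $G(t+r)-G(t)\le2r$. As
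$0\le G\le1$, in both cases
\[
G(t+r)-G(t)\le2\min(1,r^H)^{2\bar s},\qquad t,r\ge0.
\]
Since $\lambda^H\le|u|$, we may take
$w(u)=4\min(1,|u|\D^H)^{2\bar s}$. The claim follows from
$4(2\pi)^{-d}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Only the law of $B$ matters, so we may take for $B$ the continuous
version of
\[
B_t=c_H\int_0^\infty\big(r^{H-1/2}-(r-t)_+^{H-1/2}\big)dW_r,\qquad t\ge0.
\]
Here $W$ is a $d$-dimensional Brownian motion,
$x_+^{p}=x^{p}$ for $x>0$ and $x_+^p=0$ otherwise, and
$c_H^{-2}=\int_0^\infty(r^{H-1/2}-(r-1)_+^{H-1/2})^2dr<\infty$. Shifting
and rescaling $r$ confirms that each component has variogram
$|t'-t|^{2H}$. For $\tau>0$, cut the integral at $r=\tau$ to get
\[
B_{\tau+t}=\xi+Z_t,\qquad
\xi=c_H\int_0^\tau r^{H-1/2}dW_r,\qquad t\ge0.
\]
The process $Z$ involves only increments of $W$ after time $\tau$, so it
is independent of $\xi$, and $Z-Z_0=B_{\tau+\cdot}-B_\tau$ is a fractional
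Brownian motion. Moreover, $\xi\sim N(0,\sigma^2\tau^{2H}I_d)$ with
$\sigma^2=c_H^2/(2H)$, so its density is bounded by
$(2\pi\sigma^2)^{-d/2}\tau^{-dH}$.

Divide $[\D,T]$ into the blocks $[\tau,\min(2\tau,T)]$, where
$\tau=2^j\D<T$ and $j=0,1,\dots$. Each block has its endpoints on the
grid and length at most $\tau$. By Theorem \ref{thm:random}, applied to
$B_{\tau+\cdot}$ with the same step size $\D$, the error on this block
has $L^2(\P)$-norm at most
\[
(2\pi\sigma^2)^{-d/4}\rho_n(f)\tau^{\beta}\D^{1/2},\qquad
\beta=(1-dH)/2>0.
\]
The numbers $\tau^\beta$ sum to at most $T^\beta/(1-2^{-\beta})$, and the
error on $[0,\D]$ is at most $2\norm f_\infty\D$. The triangle inequality
gives the result with $C=(2\pi\sigma^2)^{-d/4}/(1-2^{-\beta})$.

To evaluate $C$ for $d=1$ and $H\le1/2$, use $(x-y)^2\le x^2-y^2$ for
$x\ge y\ge0$ to get
\[
c_H^{-2}\le\frac1{2H}+\int_0^\infty\big(r^{2H-1}-(r+1)^{2H-1}\big)dr
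\le\frac1H.
\]
Thus $\sigma^2\ge1/2$ and $\beta\ge1/4$, so
$C\le\pi^{-1/4}/(1-2^{-1/4})<5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:occupation}]
For finite $a,b$ we have $|\F\I_{[a,b]}(u)|\le2/|u|$, and so
\[
\rho_n(\I_{[a,b]})^2\le4\D^H\int_{\R}v^{-2}\min(1,|v|)^{2\bar s}dv.
\]
The integral is finite because $2\bar s>1$. Insert this into Theorems
\ref{thm:random} and \ref{thm:fixed}, and note that
$\D\le T^{1/2-H/2}\D^{1/2+H/2}$. The constants do not depend on $a,b$,
so unbounded intervals follow by dominated convergence.
\end{proof}

\end{document}
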